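\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,graphicx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\new}{\mathord{\text{\reflectbox{\upshape\textsf{N}}}}}
\newcommand{\DNTT}{\ensuremath{\lambda^{\Pi\new}}}
\newcommand{\type}{\mathrm{type}}
\newcommand{\kind}{\mathrm{kind}}
\newcommand{\Aa}{\mathsf{a}}
\newcommand{\Ab}{\mathsf{b}}
\newcommand{\PI}[3]{\Pi #1{:}#2.#3}
\newcommand{\LAM}[3]{\lambda #1{:}#2.#3}
\newcommand{\NEW}[1]{\new\Aa{:}\alpha.#1}
\newcommand{\ABS}[1]{\langle\Aa{:}\alpha\rangle #1}
\newcommand{\wa}{\#\Aa{:}\alpha}
\newcommand{\conc}{\mathord{@}}
\newcommand{\res}{\mathord{\setminus}}
\newcommand{\G}{\Gamma}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Can}{\mathrm{Can}}
\newcommand{\ty}{\mathrm{ty}}
\newcommand{\whr}{\to_{\mathrm{wh}}}
\newcommand{\rn}[1]{\textup{\textsf{#1}}}
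\newcommand{\rl}[3][]{\dfrac{#2}{#3}\,\text{\scriptsize\rn{#1}}}

\begin{document}

\title{Dependent nominal type theory without logical relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{dependent types, nominal abstract syntax, canonical forms}

\begin{abstract}
Cheney's dependent nominal type theory extends LF with names and
name-abstraction types. Its decidability and canonical forms theorems
were obtained from a Kripke logical relation that tracks freshness. We
give a simpler proof, in which canonical forms exist by hereditary
substitution and are unique by the Church--Rosser theorem for the untyped
$\lambda$-calculus. It follows that two terms of the same type are equal
exactly when their untyped erasures are $\beta\eta$-convertible. From this
we derive decidability of all judgments, conservativity over LF, and
soundness and completeness of the original equivalence algorithm.
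\end{abstract}

\maketitle

\section{Introduction}

In the nominal approach to syntax~\cite{gp}, the variables of an object
language are represented by names, which can be bound and can also be told
apart. Cheney's calculus \DNTT~\cite{cheney} brings this approach to the
logical framework LF~\cite{hhp}. It has a type $\NEW{B}$ of
name-abstractions $\ABS{M}$, eliminated by concretion $M\conc\Ab$ at a
fresh name. Freshness is enforced by checking $M$ in a restricted context,
which lacks $\Ab$ and every variable that might depend on it.

The main result of~\cite{cheney} is that \DNTT{} has decidable equality and
typechecking, and unique canonical forms. The proof follows Harper and
Pfenning~\cite{hp}. An equivalence algorithm is shown complete using a
logical relation, which must be adapted to context restriction, and
canonical forms are then extracted from runs of the algorithm.

In this article we show that the logical relation is unnecessary. Freshness
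determines which terms are well-typed, but it has no further influence on
which of them are equal. Equality can therefore be tested in the untyped
$\lambda$-calculus, reading name-abstraction as $\lambda$ and concretion as
application.

\subsection*{Example}
Take a name type $v$, a family $\mathit{neq}:v\to v\to\type$ and a constant
$d:\new\Aa{:}v.\new\Ab{:}v.\,\mathit{neq}\;\Aa\;\Ab$. The terms $d$ and
$\langle\Aa{:}v\rangle\langle\Ab{:}v\rangle\,d\conc\Aa\conc\Ab$ are equal,
and their erasures $d$ and $\lambda\Aa.\lambda\Ab.\,d\,\Aa\,\Ab$ are
convertible. An untyped conversion between these may pass through a term
containing $d\,\Aa\,\Aa$, although $d\conc\Aa\conc\Aa$ is ill-typed. So we
do not try to lift conversions step by step. We put the two endpoints in
canonical form, and show that canonical forms with the same type and
convertible erasures are identical.

\subsection*{Contributions}
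We give a new proof of the metatheorems of~\cite[Section~4]{cheney}, for
objects, type families and kinds alike. The central result is
Theorem~\ref{thm:main}, which gives unique canonical forms and
characterizes equality by erasure. Decidability
(Theorem~\ref{thm:dec}), conservativity (Corollary~\ref{cor:cons}) and the
correctness of Cheney's algorithms
(Theorems~\ref{thm:sound}--\ref{thm:canon}) follow from it. We assume two
textbook facts about the untyped $\lambda$-calculus, and no result about
\DNTT, LF or any other typed calculus. In particular, normalization is
proved here, as are the structural lemmas whose proofs are omitted
in~\cite{cheney}.

\subsection*{Outline}
Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:system}
defines the calculus and proves its structural properties.
Section~\ref{sec:meta} contains the new argument
(Sections~\ref{sec:erase}--\ref{sec:unique}) and its consequences.
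Section~\ref{sec:compare} compares it with the original proof, and
Section~\ref{sec:concl} concludes.

\section{Related work}\label{sec:related}

Dependent type theories with name-abstraction have also been given by
Sch\"opp and Stark~\cite{ss}, Pitts, Matthiesen and Derikx~\cite{pmd}, and
Van Muylder, Nuyts and Devriese~\cite{vnd}. For \DNTT{} itself, the only
decidability proof we know is that of~\cite{cheney}. Cheney had earlier
read name-abstractions as functions to prove strong normalization of a
simply typed nominal calculus~\cite{sntt}. We use the same reading, and
show that it reflects typed equality.

Our tools come from the study of ordinary dependent types.
Geuvers~\cite{geuvers} analyzed $\beta\eta$-conversion by erasing type
labels and using untyped confluence. The closest precedent is
Goguen~\cite{goguen1}, who justified the algorithms of
Coquand~\cite{coquand} and of Harper and Pfenning from previously
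established metatheory of the Logical Framework. In~\cite{goguen2} he
reduced $\beta\eta$-equality to $\beta$-equality by $\eta$-expansion. Our
Lemma~\ref{lem:hered} is the termination argument for the hereditary
substitutions of Watkins et al.~\cite{clf}; see also Joachimski and
Matthes~\cite{jm} and Harper and Licata~\cite{hl}. We need none of the
algebraic laws of hereditary substitution, because uniqueness comes from
erasure. The structural lemmas follow the plan of~\cite{hp,cheney}, which
Urban, Cheney and Berghofer~\cite{ucb} mechanized for LF.

For richer theories, combining confluence with $\eta$ and typed equality
remains difficult, as Carneiro et al.~\cite{carneiro} discuss. Here we
benefit from Harper and Pfenning's observation that, without type-level
$\lambda$-abstraction, injectivity of $\Pi$ has a direct proof.

\section{Dependent nominal type theory}\label{sec:system}

Expressions $E,F$ come in three \emph{levels}: kinds, type families and
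objects.
\begin{align*}
K &::= \type \mid \PI{x}{A}{K}\\
A,B,C &::= p \mid \alpha \mid A\,M \mid \PI{x}{A}{B} \mid \NEW{B}\\
M,N &::= c \mid x \mid \Aa \mid \LAM{x}{A}{M} \mid M\,N \mid \ABS{M} \mid M\conc\Ab
\end{align*}
Here $x$ is a variable, $\Aa,\Ab$ are names, and $c,p,\alpha$ are
constants. We write $\equiv$ for identity up to renaming of bound variables
and names. A signature $\Sigma$ lists declarations $c{:}A$, $p{:}K$ and
$\alpha{:}\mathrm{name}$. Contexts are built by $\G,x{:}A$ and $\G\wa$,
where $x$ or $\Aa$ is fresh.

The judgments $\G\vdash\mathcal J$ are $\G\vdash E:T$ and $\G\vdash E=F:T$.
The \emph{classifier} $T$ is a family, a kind or the symbol $\kind$,
according as $E$ is an object, a family or a kind. We use $T,U$ for
classifiers and $s$ for the \emph{sorts} $\type$ and $\kind$. A \emph{head}
$h$ is a variable, name, constant or $\type$. We regard $\alpha$ as
declared with classifier $\type$, and $\type$ with classifier $\kind$. An
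\emph{elimination} $e$ is an object argument or a concretion $\conc\Ab$.
Expressions $h\,e_1\cdots e_n$ are \emph{neutral}.

For a set $S$ of names of $\G$, the \emph{restriction} $\G\res S$ is
obtained by deleting these names and every variable declared after one of
them. Cheney's judgment $\G\vdash\Ab{:}\alpha\setminus\G'$ says that
$\Ab{:}\alpha\in\G$ and $\G'=\G\res\Ab$.

\begin{figure}[tp]
\small
\begin{gather*}
\rl[hd]{h{:}T\text{ declared}}{\G\vdash h:T}\qquad
\rl[conv]{\G\vdash E:T\quad \G\vdash T=U:s}{\G\vdash E:U}\qquad
\rl[pi]{\G\vdash A:\type\quad \G,x{:}A\vdash U:s}{\G\vdash\PI{x}{A}{U}:s}\\[4pt]
\rl[lam]{\G\vdash A:\type\quad\G,x{:}A\vdash M:B}{\G\vdash\LAM{x}{A}{M}:\PI{x}{A}{B}}\qquad
\rl[app]{\G\vdash E:\PI{x}{A}{U}\quad\G\vdash N:A}{\G\vdash E\,N:U[N/x]}\\[4pt]
\rl[new]{\G\wa\vdash B:\type}{\G\vdash\NEW{B}:\type}\qquad
\rl[abs]{\G\wa\vdash M:B}{\G\vdash\ABS{M}:\NEW{B}}\qquad
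\rl[conc]{\Ab{:}\alpha\in\G\quad\G\res\Ab\vdash M:\NEW{B}}{\G\vdash M\conc\Ab:B[\Ab/\Aa]}\\[14pt]
\rl[eq-hd]{h{:}T\text{ declared}}{\G\vdash h=h:T}\qquad
\rl[eq-conv]{\G\vdash E=F:T\quad\G\vdash T=U:s}{\G\vdash E=F:U}\\[4pt]
\rl[sym]{\G\vdash E=F:T}{\G\vdash F=E:T}\qquad
\rl[trans]{\G\vdash E=E':T\quad\G\vdash E'=F:T}{\G\vdash E=F:T}\\[4pt]
\rl[eq-pi]{\G\vdash A:\type\quad\G\vdash A=A':\type\quad\G,x{:}A\vdash U=U':s}
 {\G\vdash\PI{x}{A}{U}=\PI{x}{A'}{U'}:s}\\[4pt]
\rl[eq-lam]{\G\vdash A:\type\quad\G\vdash A_i=A:\type\ \ (i=1,2)\quad\G,x{:}A\vdash M=N:B}
 {\G\vdash\LAM{x}{A_1}{M}=\LAM{x}{A_2}{N}:\PI{x}{A}{B}}\\[4pt]
\rl[eq-app]{\G\vdash E=E':\PI{x}{A}{U}\quad\G\vdash N=N':A}{\G\vdash E\,N=E'\,N':U[N/x]}\qquad
\rl[eq-new]{\G\wa\vdash B=B':\type}{\G\vdash\NEW{B}=\NEW{B'}:\type}\\[4pt]
\rl[eq-abs]{\G\wa\vdash M=N:B}{\G\vdash\ABS{M}=\ABS{N}:\NEW{B}}\qquad
\rl[eq-conc]{\Ab{:}\alpha\in\G\quad\G\res\Ab\vdash M=N:\NEW{B}}{\G\vdash M\conc\Ab=N\conc\Ab:B[\Ab/\Aa]}\\[4pt]
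\rl[beta]{\G\vdash A:\type\quad\G,x{:}A\vdash M=M':B\quad\G\vdash N=N':A}
 {\G\vdash(\LAM{x}{A}{M})\,N=M'[N'/x]:B[N/x]}\\[4pt]
\rl[ext]{\G\vdash A:\type\quad\G\vdash M:\PI{x}{A}{B}\quad\G\vdash N:\PI{x}{A}{B}\quad\G,x{:}A\vdash M\,x=N\,x:B}
 {\G\vdash M=N:\PI{x}{A}{B}}\\[4pt]
\rl[nm-beta]{\Ab{:}\alpha\in\G\quad(\G\res\Ab)\wa\vdash M=M':B}
 {\G\vdash(\ABS{M})\conc\Ab=M'[\Ab/\Aa]:B[\Ab/\Aa]}\qquad
\rl[nm-ext]{\G\wa\vdash M\conc\Aa=N\conc\Aa:B}{\G\vdash M=N:\NEW{B}}
\end{gather*}
\caption{Typing and equality. Rules that mention $\alpha$ require
$\alpha{:}\mathrm{name}\in\Sigma$. A variable or name added to the context
in a premise is not free in the conclusion.}
\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} gives the rules of~\cite{cheney}, including the LF
rules taken there from~\cite{hp}. We merge rules that differ only in level.
We also write out conversion for objects, the equation $\alpha=\alpha$, and
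the premises that keep contexts valid, all of which are tacit
in~\cite{cheney}. The calculus has one more rule:
\[
\rl[fam-ext]{\G\vdash B:\type\qquad\G,x{:}B\vdash A_1\,x=A_2\,x:K}
{\G\vdash A_1=A_2:\PI{x}{B}{K}}\qquad(x\text{ not free in }A_1,A_2).
\]
We work without it and prove it admissible in Lemma~\ref{lem:famext}, so
all our results also hold in its presence.

A signature or context is \emph{valid} if each type or kind in it is
classified by the appropriate sort over the preceding declarations, and
each name has a declared name type. We assume validity throughout.
Restriction preserves it, since a surviving variable keeps all the
declarations that precede it. By induction on derivations, the free
variables and names of a derivable judgment are declared in its context.

Write $\G\sqsubseteq\Delta$ if every declaration of $\G$ occurs in
$\Delta$, and a variable that precedes a name in $\G$ also precedes it in
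$\Delta$. For example, $\G\res S\sqsubseteq\G$.

\begin{lem}[Weakening and reflexivity]
If $\G\vdash\mathcal J$ and $\G\sqsubseteq\Delta$, then
$\Delta\vdash\mathcal J$. If $\G\vdash E:T$, then $\G\vdash E=E:T$.
\end{lem}
\begin{proof}
Both are inductions on derivations. For the first, $\sqsubseteq$ is
preserved when both contexts are extended by the same fresh declaration or
restricted at the same name. For the second, replace each typing rule by
its \rn{eq-} counterpart.
\end{proof}

A substitution $\theta$ sends variables to objects and names to names, and
moves only finitely many of them. Let $S_x$ be the set of names declared
after $x$ in $\G$. Unfolding Cheney's definition, we write
$\Delta\vdash\theta:\G$ if $\theta$ maps the names of $\G$ injectively to
names of $\Delta$ of the same types, and
\[
\Delta\res\theta(S_x)\vdash\theta(x):A[\theta]\qquad\text{for all }x{:}A\in\G.
\]
We write $\Delta\vdash\theta=\theta':\G$ if, in addition, $\theta'$ agrees
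with $\theta$ on names and
$\Delta\res\theta(S_x)\vdash\theta(x)=\theta'(x):A[\theta]$ for all
$x{:}A\in\G$.

\begin{lem}[Substitution]\label{lem:subst}\hfill
\begin{enumerate}
\item If $\G\vdash\mathcal J$ and $\Delta\vdash\theta:\G$, then
$\Delta\vdash\mathcal J[\theta]$.
\item If $\G\vdash E:T$ and $\Delta\vdash\theta=\theta':\G$, then
$\Delta\vdash E[\theta]=E[\theta']:T[\theta]$.
\end{enumerate}
\end{lem}
\begin{proof}
The hypotheses on $\theta,\theta'$ survive each change of context made by
the rules. They hold for $\Delta\res\theta(\Ab)$ and $\G\res\Ab$, because a
variable $x$ of $\G\res\Ab$ has $\Ab\in S_x$, so that its condition is
unchanged. The conditions are also unchanged for $\Delta\wa$ and $\G\wa$
with $\Aa$ fresh. For $\Delta,y{:}B[\theta]$ and $\G,y{:}B$ with $y$ fresh,
use weakening for the old variables and \rn{hd} or \rn{eq-hd} for $y$.

Now use induction on the derivation. At a variable, use the hypothesis,
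weakening and, if necessary, reflexivity. Otherwise, for (1) reapply the
last rule. For (2) apply its \rn{eq-} counterpart, whose premises come from
the induction hypothesis, part (1), reflexivity and symmetry.
\end{proof}

\begin{cor}\label{cor:subst}\hfill
\begin{enumerate}
\item If $\G\vdash N:A$ and $\G,x{:}A\vdash\mathcal J$, then
$\G\vdash\mathcal J[N/x]$. If moreover $\G\vdash N=N':A$ and $\mathcal J$ is
$U:s$, then $\G\vdash U[N/x]=U[N'/x]:s$.
\item If $\Ab{:}\alpha\in\G$ and $(\G\res\Ab)\wa\vdash\mathcal J$, then
$\G\vdash\mathcal J[\Ab/\Aa]$.
\item If $\G\vdash A':\type$, $\G\vdash A'=A:\type$ and
$\G,x{:}A\vdash\mathcal J$, then $\G,x{:}A'\vdash\mathcal J$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:subst} to $[N/x]$ and $[N'/x]$, to $[\Ab/\Aa]$, and to
the identity, respectively. The condition for a variable $y$ of $\G$ holds
because $y$ survives restriction at names declared after it.
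\end{proof}

A derivation of $\G\vdash E:T$ ends with the rule for the outermost
constructor of $E$, giving some classifier $T_0$, followed by uses of
\rn{conv}. So the premises of that rule are derivable, and either
$T_0\equiv T$ or $\G\vdash T_0=T:s$. We call this \emph{inversion}.

\begin{lem}[Validity]
If $\G\vdash E:T$ or $\G\vdash E=F:T$, then $T\equiv\kind$ or
$\G\vdash T:s$. In the second case, also $\G\vdash E:T$ and $\G\vdash F:T$.
\end{lem}
\begin{proof}
By induction on the derivation. Sorts are immediate, and declared
classifiers are well-formed by weakening. Any other classifier in a
conclusion occurs in a premise, or arises from a classifier in a premise by
adding a binder (use \rn{pi} or \rn{new}) or by instantiation (use
inversion and Corollary~\ref{cor:subst}(1,2)). The two sides of an equation
are typed by the induction hypothesis and the typing rules, with the
following extra steps.
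\begin{itemize}
\item In \rn{eq-pi} and \rn{eq-lam}, Corollary~\ref{cor:subst}(3) moves each
body to the context with its own label. In \rn{eq-lam}, we then convert
$\PI{x}{A_i}{B}$ to $\PI{x}{A}{B}$ using \rn{eq-pi}.
\item In \rn{beta} and \rn{nm-beta}, Corollary~\ref{cor:subst}(1,2) types
the right side.
\item In \rn{eq-app} and \rn{beta}, the classifier of the right side has
$N'$ in place of $N$. Convert it using Corollary~\ref{cor:subst}(1).
\item In \rn{nm-ext}, invert $\G\wa\vdash M\conc\Aa:B$. Since
$(\G\wa)\res\Aa=\G$, this gives $\G\vdash M:\NEW{B_0}$ with $B_0$ identical
or equal to $B$ in $\G\wa$. Convert using \rn{eq-new}, and treat $N$ in the
same way.\qedhere
\end{itemize}
\end{proof}

\emph{Simple types} are given by
$\sigma,\tau::=\iota\mid\sigma\to\tau\mid\langle\alpha\rangle\tau$, with
\emph{base types} $\iota::=p\mid\alpha\mid\type\mid\kind$. The simple type
of a classifier is defined by
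\[
\iota^-=\iota,\qquad(A\,M)^-=A^-,\qquad(\PI{x}{A}{U})^-=A^-\to U^-,\qquad
(\NEW{B})^-=\langle\alpha\rangle B^-.
\]
It does not depend on the objects that occur in the classifier.

\begin{lem}[Injectivity]\label{lem:inj}
Let $T$ and $T'$ be families or kinds that are equal in $\G$. Then
$T^-=T'^-$. If one is $\PI{x}{A}{U}$, the other is some $\PI{x}{A'}{U'}$
with $\G\vdash A=A':\type$ and $\G,x{:}A\vdash U=U':s$. If one is $\NEW{B}$,
the other is some $\NEW{B'}$ with $\G\wa\vdash B=B':\type$.
\end{lem}
\begin{proof}
By induction on the derivation. The $\beta$ and extensionality rules of
Figure~\ref{fig:rules} concern only objects, which leaves congruence,
conversion, symmetry and transitivity. These cases are immediate, using
Corollary~\ref{cor:subst}(3) to pass between $\G,x{:}A$ and $\G,x{:}A'$.
\end{proof}

Let $\to$ be the reduction relation generated by
$(\LAM{x}{A}{M})\,N\to M[N/x]$ and $(\ABS{M})\conc\Ab\to M[\Ab/\Aa]$, at any
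position, including inside type labels.

\begin{lem}[Subject reduction]
If $\G\vdash E:T$ and $E\to^*E'$, then $\G\vdash E=E':T$.
\end{lem}
\begin{proof}
By validity it suffices to treat one step. Use induction on the typing
derivation. Rule \rn{conv} and steps below the root are handled by the
\rn{eq-} rules. For a root step, suppose that
$\G\vdash\LAM{x}{A'}{M}:\PI{x}{A}{B}$ and $\G\vdash N:A$. Inversion,
injectivity and conversion give $\G,x{:}A'\vdash M:B$ and $\G\vdash N:A'$,
so \rn{beta} applies. Likewise, $\G\res\Ab\vdash\ABS{M}:\NEW{B}$ gives
$(\G\res\Ab)\wa\vdash M:B$, so \rn{nm-beta} applies.
\end{proof}

Since $(\LAM{x}{A}{P})\,x\to P$ and $(\ABS{P})\conc\Aa\to P$, subject
reduction and extensionality yield two derived rules:
\begin{equation}\tag{$\eta$}
\frac{\G\vdash M:\PI{x}{A}{B}\quad\G,x{:}A\vdash M\,x=P:B}{\G\vdash M=\LAM{x}{A}{P}:\PI{x}{A}{B}}
\qquad
\frac{\G\wa\vdash M\conc\Aa=P:B}{\G\vdash M=\ABS{P}:\NEW{B}}
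\end{equation}

\section{Equivalence and canonical forms}\label{sec:meta}

\subsection{Erasure}\label{sec:erase}

We erase expressions to untyped $\lambda$-terms, treating names as
variables. Constants, sorts and the symbols $\Pi$ and $\new$ become distinct
variables that are never bound. Heads and sorts erase to themselves, and
\begin{align*}
|E\,N|&=|E|\,|N|, & |\LAM{x}{A}{M}|&=\lambda x.|M|, &
|\PI{x}{A}{U}|&=\Pi\;|A|\;(\lambda x.|U|),\\
|M\conc\Ab|&=|M|\,\Ab, & |\ABS{M}|&=\lambda\Aa.|M|, &
|\NEW{B}|&=\new\;\alpha\;(\lambda\Aa.|B|).
\end{align*}
Write $E\approx F$ if $|E|=_{\beta\eta}|F|$. Erasure commutes with
substitution, so $\approx$ is a congruence and is preserved by substituting
$\approx$-related objects for a variable, or one name for another.

The two facts we assume are the following.
\begin{description}
\item[Confluence] Any two $\beta\eta$-convertible untyped terms have a
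common $\beta\eta$-reduct \cite[Theorem~3.3.9]{bar}.
\item[Leftmost reduction] If an untyped term is $\beta\eta$-convertible to
a $\beta$-normal term, then its leftmost $\beta$-reduction terminates
\cite[Corollary~15.1.5 and Theorem~13.2.2]{bar}.
\end{description}
The second is not needed for Theorem~\ref{thm:main}. For a variable $y$,
every reduction of $y\,t_1\cdots t_n$ takes place inside the $t_i$. So
confluence gives, for variables $y$ and $z$,
\begin{equation}\label{eq:cr}
y\,t_1\cdots t_n=_{\beta\eta}z\,u_1\cdots u_m\quad\Longrightarrow\quad
y=z,\ \ n=m,\ \ t_i=_{\beta\eta}u_i\text{ for all }i.
\end{equation}
Also, $\lambda y.t=_{\beta\eta}\lambda y.u$ implies $t=_{\beta\eta}u$, by
applying both sides to $y$.

\begin{lem}[Erasure]\label{lem:erase}\hfill
\begin{enumerate}
\item If $\G\vdash E=F:T$, then $E\approx F$.
\item Let $T$ be a classifier. If $T\approx\PI{x}{A}{U}$, then
$T\equiv\PI{x}{A'}{U'}$ with $A'\approx A$ and $U'\approx U$. If
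$T\approx\NEW{B}$, then $T\equiv\NEW{B'}$ with $B'\approx B$. If
$T\approx s$, then $T\equiv s$.
\end{enumerate}
\end{lem}
\begin{proof}
Every equality rule erases to a valid inference about $=_{\beta\eta}$,
which gives (1). The erasure of a classifier is headed by a variable, so
(2) follows from~\eqref{eq:cr}.
\end{proof}

\subsection{Existence of canonical forms}\label{sec:exist}

Canonical expressions are those that are $\beta$-normal and $\eta$-long,
type labels included. To make this precise, give each head the simple type
of its declaration or binder. The sets $\At_\tau$ of \emph{atomic} and
$\Can_\tau$ of \emph{canonical} expressions are generated as follows.
\begin{itemize}
\item A head of simple type $\tau$ is in $\At_\tau$. If
$R\in\At_{\sigma\to\tau}$ and $P\in\Can_\sigma$, then $R\,P\in\At_\tau$. If
$R\in\At_{\langle\alpha\rangle\tau}$ and $\Ab$ has type $\alpha$, then
$R\conc\Ab\in\At_\tau$.
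\item If $R\in\At_\tau$, and $\tau$ is a base type or $R$ is a family, then
$R\in\Can_\tau$.
\item If $A\in\Can_\type$ and $P\in\Can_\tau$ is an object, then
$\LAM{x}{A}{P}\in\Can_{A^-\to\tau}$ and
$\ABS{P}\in\Can_{\langle\alpha\rangle\tau}$.
\item If $A\in\Can_\type$ and $U\in\Can_s$, then $\PI{x}{A}{U}\in\Can_s$ and
$\NEW{A}\in\Can_\type$.
\end{itemize}
There is no freshness condition here, so these sets are closed under
replacing a name by any name of the same type. If an expression in
$\At_\tau$ or $\Can_\tau$ has a classifier $T$, then $\tau=T^-$, by
induction on the expression using inversion and Lemma~\ref{lem:inj}.

\begin{lem}[Hereditary substitution]\label{lem:hered}
If $E\in\Can_\tau$, $x$ has simple type $\sigma$, and $P\in\Can_\sigma$,
then $E[P/x]$ reduces to a member of $\Can_\tau$.
\end{lem}
\begin{proof}
By induction on $\sigma$, and within that on $E$. If $E$ begins with a
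binder, apply the inner hypothesis to its components. Otherwise
$E\equiv h\,e_1\cdots e_n$, and the inner hypothesis reduces each object
argument $e_i[P/x]$ to a canonical $e_i'$. For concretions put $e_i'=e_i$.
If $h\not\equiv x$, we are done.

If $h\equiv x$, we reduce $P\,e_1'\cdots e_i'$ to a canonical $P_i$, whose
simple type is a subexpression of $\sigma$, for $i=0,\dots,n$ in turn. Start
with $P_0=P$. If $e_i'$ is $\conc\Ab$, then $P_{i-1}$ is some $\ABS{Q}$, and
we take $P_i=Q[\Ab/\Aa]$. Otherwise $P_{i-1}$ is some $\LAM{y}{A}{Q}$, where
$A^-$ is a proper subexpression of $\sigma$. The outer hypothesis then
reduces $Q[e_i'/y]$ to the required $P_i$.
\end{proof}

Given $\G\vdash E:T$, a \emph{canonical form of} $E$ is a canonical $P$ with
$\G\vdash E=P:T$.

\begin{lem}[Expansion]\label{lem:expand}
If $\G\vdash R:A$, where $R$ is an atomic object and $A$ is canonical, then
$R$ has a canonical form.
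\end{lem}
\begin{proof}
By induction on $A$. If $A$ is neutral, $R$ is already canonical. Let
$A\equiv\PI{x}{B}{C}$, and work in $\G,x{:}B$. The hypothesis for $B$ gives
a canonical form $Q$ of $x$. Then $R\,x=R\,Q:C$ and $R\,Q$ is atomic, so the
hypothesis for $C$ gives a canonical form $P$ of $R\,Q$. By $(\eta)$,
$\LAM{x}{B}{P}$ is a canonical form of $R$. If $A\equiv\NEW{C}$, take a
canonical form $P$ of $R\conc\Aa$ in $\G\wa$, and use $(\eta)$ to obtain
$\ABS{P}$.
\end{proof}

\begin{lem}[Existence]\label{lem:exist}
If $\G\vdash E:T$, then $E$ has a canonical form.
\end{lem}
\begin{proof}
Assume at first that the type of each object constant in $\Sigma$ and each
variable in $\G$ has a canonical form over the declarations preceding it.
Restriction preserves this assumption. Use induction on the typing
derivation.
\begin{itemize}
\item \rn{hd}: For a variable or object constant, convert its type to
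canonical form, apply Lemma~\ref{lem:expand}, and convert back. All other
heads are canonical.
\item \rn{conv}, \rn{pi}, \rn{lam}, \rn{new}, \rn{abs}: Use the induction
hypothesis and the corresponding \rn{eq-} rule. In \rn{pi} and \rn{lam}, the
hypothesis for $A:\type$ shows that $\G,x{:}A$ again satisfies the
assumption.
\item \rn{app}: The induction hypothesis and \rn{eq-app} equate the
application with $P\,Q$, where $P$ and $Q$ are canonical. If $P$ is a
family, then $P\,Q$ is canonical. Otherwise $P\equiv\LAM{x}{A}{P_0}$ and
$P\,Q\to P_0[Q/x]$. Apply Lemma~\ref{lem:hered} and subject reduction.
\item \rn{conc}: The induction hypothesis and \rn{eq-conc} equate the
concretion with $(\ABS{P})\conc\Ab$, where $P$ is canonical. This reduces to
the canonical $P[\Ab/\Aa]$, and subject reduction applies.
\end{itemize}
Finally, the assumption always holds: read $\Sigma$ and then $\G$ from left
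to right, applying what we have proved to each declared type in turn.
\end{proof}

\subsection{Uniqueness of canonical forms}\label{sec:unique}

Erasure discards type labels and the difference between application and
concretion. Both can be recovered from classifiers.

\begin{lem}[Neutral expressions]\label{lem:neutral}
Let $R\approx R'$ be neutral, with $\G\vdash R:T$ and $\G\vdash R':T'$. Then
$T\approx T'$, and one of the following holds:
\begin{enumerate}
\item $R$ and $R'$ are the same head;
\item $R\equiv R_0\conc\Ab$ and $R'\equiv R_0'\conc\Ab$, with
$R_0\approx R_0'$;
\item $R\equiv R_0\,N$ and $R'\equiv R_0'\,N'$, with $R_0\approx R_0'$ and
$N\approx N'$, and the types that inversion gives to $N$ and $N'$ are related
by $\approx$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{eq:cr}, $R$ and $R'$ have the same head and equally many
eliminations, with pairwise convertible erasures. Use induction on this
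number. If it is zero, both $T$ and $T'$ are $\approx$-related to the
declared classifier. Otherwise remove the last eliminations to obtain
$R_0\approx R_0'$. By inversion and weakening these have classifiers in
$\G$, each beginning with $\Pi$ or $\new$. The two classifiers are
$\approx$-related by induction. By Lemma~\ref{lem:erase}(2) they have the
same binder and $\approx$-related components, which gives (2) or (3).
Instantiating their bodies gives $T\approx T'$.
\end{proof}

\begin{lem}[Uniqueness]\label{lem:unique}
Let $P$ and $Q$ be of the same level, and both canonical or both atomic. If
$\G\vdash P:T$, $\G\vdash Q:T'$, $P\approx Q$ and $T\approx T'$, then
$P\equiv Q$.
\end{lem}
\begin{proof}
By induction on the total size of $P$ and $Q$, using inversion and
Lemma~\ref{lem:erase}.

Suppose that one of them, say $P$, is $\LAM{x}{A}{P_0}$. Then
$T\approx\PI{x}{A}{B}$, where $\G,x{:}A\vdash P_0:B$. So $T'$ is a
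$\Pi$-type, and the canonical object $Q$ must be some $\LAM{x}{A'}{Q_0}$.
Thus $T'\approx\PI{x}{A'}{B'}$, where $\G,x{:}A'\vdash Q_0:B'$. Hence
$A\approx A'$, $B\approx B'$ and $P_0\approx Q_0$. Induction gives first
$A\equiv A'$ and then $P_0\equiv Q_0$. For name-abstractions the argument is
the same, with the name types agreeing by Lemma~\ref{lem:erase}(2).

If one of $P,Q$ begins with $\Pi$ or $\new$, so does the other, with
$\approx$-related components. Apply induction to the domains and then to the
bodies.

Otherwise both are atomic, and we apply Lemma~\ref{lem:neutral}. In its
cases (2) and (3), the same lemma shows that $R_0$ and $R_0'$ have
$\approx$-related classifiers in $\G$, so $R_0\equiv R_0'$ by induction. In
case (3), induction also gives $N\equiv N'$.
\end{proof}

\begin{thm}[Canonical forms]\label{thm:main}
If $\G\vdash E:T$, then $E$ has exactly one canonical form $E^*$. If also
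$\G\vdash F:T$, then
\[
\G\vdash E=F:T\quad\iff\quad E\approx F\quad\iff\quad E^*\equiv F^*.
\]
\end{thm}
\begin{proof}
By Lemma~\ref{lem:exist}, $E$ and $F$ have canonical forms; let $P$ and $Q$
be any such. If $E$ and $F$ are equal, then $E\approx F$ by
Lemma~\ref{lem:erase}. If $E\approx F$, then $P\approx E\approx F\approx Q$,
so $P\equiv Q$ by Lemma~\ref{lem:unique}. If $P\equiv Q$, then $E$ and $F$
are equal by symmetry and transitivity. Taking $F\equiv E$ gives uniqueness.
\end{proof}

\subsection{Decidability and conservativity}

The relation $\approx$ is decidable on well-formed expressions. Indeed,
$|E|$ is convertible to the $\beta$-normal term $|E^*|$, so leftmost
$\beta$-reduction followed by $\eta$-reduction computes its
$\beta\eta$-normal form. By confluence it suffices to compare these normal
forms.

Define $\ty_\G(E)$ by reading the typing rules other than \rn{conv} as a
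recursive procedure that computes a classifier of $E$ or fails. The only
change is in \rn{app}: if $\ty_\G(E)\equiv\PI{x}{A}{U}$, we test
$\ty_\G(N)\approx A$, and on success return $U[N/x]$ for $E\,N$.

\begin{lem}[Type inference]\label{lem:infer}
The computation of $\ty_\G(E)$ always terminates. If it succeeds, then
$\G\vdash E:\ty_\G(E)$. Conversely, if $\G\vdash E:T$, then it succeeds and
$\ty_\G(E)\approx T$.
\end{lem}
\begin{proof}
The first two claims go by induction on $E$. By validity and inversion, the
test in \rn{app} compares well-formed types. So it terminates, and if it
succeeds, Theorem~\ref{thm:main} supplies the equation needed for \rn{conv}.
The converse goes by induction on the derivation, using
Lemma~\ref{lem:erase}(1) for \rn{conv} and Lemma~\ref{lem:erase}(2) for the
other rules.
\end{proof}

\begin{thm}[Decidability]\label{thm:dec}
Every judgment form of \DNTT{} is decidable.
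\end{thm}
\begin{proof}
To decide $\G\vdash E:T$, check that $T\equiv\kind$ or $\ty_\G(T)$ is a sort,
and then that $\ty_\G(E)$ is defined and $\ty_\G(E)\approx T$. To decide
$\G\vdash E=F:T$, check both typings and then $E\approx F$. These tests are
correct by validity, Lemma~\ref{lem:infer} and Theorem~\ref{thm:main}.
Signatures and contexts are checked from left to right. Restriction is
computable, and typing a substitution amounts to finitely many typing
judgments.
\end{proof}

The procedure $\ty_\G(E)$ looks up only heads that occur in $E$. It is
therefore unaffected by deleting the declarations of variables or constants
that do not occur in $E$. This gives the next two results.

\begin{lem}[Family extensionality]\label{lem:famext}
The rule \rn{fam-ext} is admissible.
\end{lem}
\begin{proof}
Assume its premises. By validity and Lemma~\ref{lem:infer},
$\ty_{\G,x:B}(A_i\,x)\approx K$. Since $x$ is not free in $A_i$, it follows
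that $\ty_\G(A_i)\equiv\PI{x}{B_i}{K_i}$ with $B_i\approx B$ and
$K_i\approx K$. The kind $\PI{x}{B}{K}$ is well-formed, so
Theorem~\ref{thm:main} and \rn{conv} give $\G\vdash A_i:\PI{x}{B}{K}$.
Finally, $A_1\,x\approx A_2\,x$ implies $A_1\approx A_2$, and
Theorem~\ref{thm:main} gives the conclusion.
\end{proof}

\begin{cor}[Conservativity]\label{cor:cons}
Let $\G\vdash\mathcal J$ be an LF judgment over a valid LF signature
$\Sigma_0$. If it is derivable in \DNTT{} over $\Sigma_0$, or over any valid
extension of $\Sigma_0$, then it is derivable in LF.
\end{cor}
\begin{proof}
In checking $\G$ and $\mathcal J$, the decision procedure consults only
$\Sigma_0$. So the judgment has a derivation over $\Sigma_0$ by the rules of
Figure~\ref{fig:rules}. As $\Sigma_0$ has no name types, this derivation uses
only LF rules.
\end{proof}

\subsection{Soundness and completeness}\label{sec:alg}

It remains to verify the particular algorithms of~\cite{cheney}.
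Figure~\ref{fig:alg} gives the equivalence algorithm, with levels merged and
with name types counted as base types. Its contexts $\Psi$ assign simple
types, and $\G^-$ is the result of applying $(\cdot)^-$ throughout $\G$.
\emph{Weak head reduction} $\whr$ contracts the redex $M$ in an object
$M\,e_1\cdots e_n$, where $n\geq0$.

\begin{figure}[tb]
\small
\begin{gather*}
\rl{E\whr E'\quad\Psi\vdash E'\Leftrightarrow F:\iota}{\Psi\vdash E\Leftrightarrow F:\iota}\qquad
\rl{F\whr F'\quad\Psi\vdash E\Leftrightarrow F':\iota}{\Psi\vdash E\Leftrightarrow F:\iota}\qquad
\rl{\Psi\vdash E\leftrightarrow F:\iota}{\Psi\vdash E\Leftrightarrow F:\iota}\\[4pt]
\rl{\Psi,x{:}\sigma\vdash E\,x\Leftrightarrow F\,x:\tau}{\Psi\vdash E\Leftrightarrow F:\sigma\to\tau}\qquad
\rl{\Psi\wa\vdash M\conc\Aa\Leftrightarrow N\conc\Aa:\tau}{\Psi\vdash M\Leftrightarrow N:\langle\alpha\rangle\tau}\qquad
\rl{h\text{ has simple type }\tau}{\Psi\vdash h\leftrightarrow h:\tau}\\[4pt]
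\rl{\Psi\vdash A\Leftrightarrow A':\type\quad\Psi,x{:}A^-\vdash U\Leftrightarrow U':s}
 {\Psi\vdash\PI{x}{A}{U}\Leftrightarrow\PI{x}{A'}{U'}:s}\qquad
\rl{\Psi\wa\vdash B\Leftrightarrow B':\type}{\Psi\vdash\NEW{B}\Leftrightarrow\NEW{B'}:\type}\\[4pt]
\rl{\Psi\vdash E\leftrightarrow F:\sigma\to\tau\quad\Psi\vdash M\Leftrightarrow N:\sigma}
 {\Psi\vdash E\,M\leftrightarrow F\,N:\tau}\qquad
\rl{\Ab{:}\alpha\in\Psi\quad\Psi\res\Ab\vdash M\leftrightarrow N:\langle\alpha\rangle\tau}
 {\Psi\vdash M\conc\Ab\leftrightarrow N\conc\Ab:\tau}
\end{gather*}
\caption{The equivalence algorithm}\label{fig:alg}
\end{figure}

\begin{thm}[Soundness]\label{thm:sound}
Let $\G\vdash E:T$ and $\G\vdash F:T'$.
\begin{enumerate}
\item If $T\equiv T'$ and $\G^-\vdash E\Leftrightarrow F:T^-$, then
$\G\vdash E=F:T$.
\item If $\G^-\vdash E\leftrightarrow F:\tau$, then $T$ and $T'$ are equal
(or both $\kind$), $T^-=\tau=T'^-$, and $\G\vdash E=F:T$.
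\end{enumerate}
\end{thm}
\begin{proof}
Every rule of Figure~\ref{fig:alg} erases to a valid inference about
$=_{\beta\eta}$, so $E\approx F$ in both parts. In (2), $E$ and $F$ are
neutral, so $T\approx T'$ by Lemma~\ref{lem:neutral}. Also $\tau=T^-$, by
induction on $E$ using inversion and Lemma~\ref{lem:inj}. Now apply
Theorem~\ref{thm:main}.
\end{proof}

By Lemmas~\ref{lem:infer} and~\ref{lem:unique}, $E^*$ does not depend on the
classifier chosen for $E$. It is also unchanged by weakening. The next lemma
shows that the recursion of the algorithm follows the structure of $E^*$.

\begin{lem}[Structure of canonical forms]\label{lem:shape}
Let $\G\vdash E:T$.
\begin{enumerate}
\item If $T$ is a type $\PI{x}{A}{B}$, then $E^*\equiv\LAM{x}{A^*}{(E\,x)^*}$.
If $T\equiv\NEW{B}$, then $E^*\equiv\ABS{(E\conc\Aa)^*}$.
\item If $E\equiv\PI{x}{A}{U}$, then $E^*\equiv\PI{x}{A^*}{U^*}$. If
$E\equiv\NEW{B}$, then $E^*\equiv\NEW{B^*}$.
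\item If $T^-$ is a base type and $E\equiv h\,e_1\cdots e_n$, then
$E^*\equiv h\,e_1^*\cdots e_n^*$, where $(\conc\Ab)^*=\conc\Ab$.
\item If $T^-$ is a base type, then $E\whr^*E'$ for some $E'$ that is neutral
or begins with $\Pi$ or $\new$, and $E'^*\equiv E^*$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1)--(3), the right side is canonical, and is equal to $E$ by the
congruence rules and $(\eta)$. For (4), each weak head step erases to a
leftmost $\beta$-step, so weak head reduction stops at some $E'$, which equals
$E$ by subject reduction. By inversion and Lemma~\ref{lem:inj}, $E'$ is not an
abstraction, and an elimination can follow a binder in a well-formed
expression only by forming a redex. So $E'$ has the stated form.
\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
If $\G\vdash E=F:T$, then $\G^-\vdash E\Leftrightarrow F:T^-$.
\end{thm}
\begin{proof}
For families of $\Pi$-kind, apply both sides to fresh variables until the kind
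is $\type$. In the remaining cases use induction on the size of $E^*$. If $T$
is a $\Pi$-type or a $\new$-type, then Lemma~\ref{lem:shape}(1) lets us apply
induction to $E\,x=F\,x$ or $E\conc\Aa=F\conc\Aa$.

Otherwise $T^-$ is a base type, and we replace $E$ and $F$ by their reducts
from Lemma~\ref{lem:shape}(4). If either begins with $\Pi$ or $\new$, use
injectivity, Lemma~\ref{lem:shape}(2) and induction.

If both are neutral, we claim that $\G'^-\vdash R\leftrightarrow R':U^-$
whenever $R,R'$ are corresponding prefixes of $E,F$, both well-formed in a
restriction $\G'$ of $\G$, and $\G'\vdash R:U$. This follows by a side
induction on $R$, along the cases of Lemma~\ref{lem:neutral}. Heads are
immediate. For a concretion at $\Ab$, inversion types both shorter prefixes in
$\G'\res\Ab$, as the algorithm requires. For an application,
Theorem~\ref{thm:main} equates first the types of the arguments $N,N'$ and then
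the arguments themselves. By Lemma~\ref{lem:shape}(3), $N^*$ is smaller than
$E^*$, so the main hypothesis gives $N\Leftrightarrow N'$. Taking $R\equiv E$
and $\G'=\G$ completes the proof.
\end{proof}

Cheney states his canonical forms theorem using the judgment of
Figure~\ref{fig:canon}. We have made one necessary correction, the star in the
application rule. To see why, declare $o:\type$, $z:o$, $p:o\to\type$ and
$c:\PI{f}{(o\to o)}{p\,(f\,z)}$. The object $c\,(\LAM{x}{o}{x})$ has the
canonical type $p\,z$. Without the star, the rules canonicalize it only at the
type $p\,((\LAM{x}{o}{x})\,z)$, since they include no conversion rule.

\begin{figure}[tb]
\small
\begin{gather*}
\rl{h{:}A\text{ declared}}{\G\vdash h\downarrow h:A}\quad
\rl{\G\vdash M\downarrow R:\PI{x}{A}{B}\quad\G\vdash N\Uparrow P:A}{\G\vdash M\,N\downarrow R\,P:(B[P/x])^*}\quad
\rl{\Ab{:}\alpha\in\G\quad\G\res\Ab\vdash M\downarrow R:\NEW{B}}{\G\vdash M\conc\Ab\downarrow R\conc\Ab:B[\Ab/\Aa]}\\[4pt]
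\rl{\G,x{:}A\vdash M\,x\Uparrow P:B}{\G\vdash M\Uparrow\LAM{x}{A}{P}:\PI{x}{A}{B}}\qquad
\rl{\G\wa\vdash M\conc\Aa\Uparrow P:B}{\G\vdash M\Uparrow\ABS{P}:\NEW{B}}\\[4pt]
\rl{\G\vdash M\downarrow R:A\quad A\text{ neutral}}{\G\vdash M\Uparrow R:A}\qquad
\rl{M\whr M'\quad\G\vdash M'\Uparrow P:A\quad A\text{ neutral}}{\G\vdash M\Uparrow P:A}
\end{gather*}
\caption{Canonicalization of objects}\label{fig:canon}
\end{figure}

\begin{thm}[Canonicalization]\label{thm:canon}
Let $\G\vdash M:A$, where $A$ and the classifiers in $\Sigma$ and $\G$ are
canonical. Then $\G\vdash M\Uparrow P:A$ if and only if $P\equiv M^*$.
\end{thm}
\begin{proof}
The rules determine at most one $P$, since $\whr$ is deterministic and
$\downarrow$ applies only to neutral objects, which have no weak head reduct.
We derive $\G\vdash M\Uparrow M^*:A$ by induction on the size of $M^*$. By
Lemma~\ref{lem:shape}(1,4), it suffices to treat neutral $A$ and
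$M\equiv h\,e_1\cdots e_n$.

Inversion gives each prefix $h\,e_1\cdots e_i$ a type $B_i$ in a restriction
$\G_i$ of $\G$, with $B_n\equiv A$ and $\G_n=\G$. By induction on $i$ we obtain
\[
\G_i\vdash h\,e_1\cdots e_i\downarrow h\,e_1^*\cdots e_i^*:B_i^*.
\]
Indeed, the main hypothesis applies to each argument by
Lemma~\ref{lem:shape}(2,3). The type produced by each rule is canonical,
well-formed and $\approx$-related to $B_i$, so it is $B_i^*$. The case $i=n$
and Lemma~\ref{lem:shape}(3) give the result.
\end{proof}

\section{Comparison with the original proof}\label{sec:compare}

Both proofs need the structural facts of Section~\ref{sec:system}. Beyond
these, the proof in~\cite{cheney} defines a Kripke logical relation on objects
and substitutions. It proves six lemmas about this relation and two theorems
connecting it with algorithmic and definitional equality. These rest on further
properties of the algorithm, such as symmetry and transitivity, adapted
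from~\cite{hp}. Soundness is a separate induction that rebuilds typed equality
derivations, and canonical forms take three more lemmas.

Here Theorem~\ref{thm:main} rests on the six short lemmas of
Sections~\ref{sec:erase}--\ref{sec:unique}, and decidability follows without
the type-directed algorithm. Neither $\approx$ nor the definition of canonical
expressions mentions restriction, so nothing has to be proved about their
interaction with freshness. When the algorithm is wanted, its soundness is an
inspection of the rules and its completeness is an induction on one canonical
form. The canonical forms theorem also no longer needs the signature, context
or type to be canonical.

Logical relations remain the more flexible method. For instance, the
$\eta$-law for a unit type equates distinct variables, so
Lemma~\ref{lem:erase}(1) would fail in such an extension.

\section{Conclusions}\label{sec:concl}

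On expressions with a common classifier, the definitional equality of \DNTT{} is
untyped $\beta\eta$-convertibility. An implementation therefore needs to
restrict contexts only when it infers the type of a concretion, and can compare
types with an ordinary conversion test. We have not treated the name-comparison
and recursion operators proposed as extensions in~\cite{cheney}. Since these
inspect name-abstractions, they would need a different erasure.

\begin{thebibliography}{99}

\bibitem{bar} H.~P. Barendregt. \emph{The Lambda Calculus: Its Syntax and
Semantics}. Revised edition, North-Holland, 1984.

\bibitem{carneiro} M.~Carneiro, T.~Coquand, A.~Frabetti Mathieu,
M.~Lennon-Bertrand, P.-A. Melli\`es and S.~Weirich. Definitional inversion,
without normalisation. arXiv:2607.13662, 2026.

\bibitem{sntt} J.~Cheney. A simple nominal type theory. In \emph{LFMTP 2008},
ENTCS 228, 2009.

\bibitem{cheney} J.~Cheney. A dependent nominal type theory. \emph{Logical
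Methods in Computer Science} 8(1:08), 2012. arXiv:1201.5240.

\bibitem{coquand} T.~Coquand. An algorithm for testing conversion in type
theory. In \emph{Logical Frameworks}, Cambridge University Press, 1991.

\bibitem{gp} M.~J. Gabbay and A.~M. Pitts. A new approach to abstract syntax
with variable binding. \emph{Formal Aspects of Computing} 13, 2002.

\bibitem{geuvers} H.~Geuvers. The Church--Rosser property for
$\beta\eta$-reduction in typed $\lambda$-calculi. In \emph{LICS}, 1992.

\bibitem{goguen1} H.~Goguen. Justifying algorithms for $\beta\eta$-conversion.
In \emph{FoSSaCS}, 2005.

\bibitem{goguen2} H.~Goguen. A syntactic approach to eta equality in type
theory. In \emph{POPL}, 2005.

\bibitem{hhp} R.~Harper, F.~Honsell and G.~Plotkin. A framework for defining
logics. \emph{Journal of the ACM} 40(1), 1993.

\bibitem{hl} R.~Harper and D.~R. Licata. Mechanizing metatheory in a logical
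framework. \emph{Journal of Functional Programming} 17(4--5), 2007.

\bibitem{hp} R.~Harper and F.~Pfenning. On equivalence and canonical forms in
the LF type theory. \emph{ACM Transactions on Computational Logic} 6(1), 2005.

\bibitem{jm} F.~Joachimski and R.~Matthes. Short proofs of normalization for the
simply-typed $\lambda$-calculus, permutative conversions and G\"odel's T.
\emph{Archive for Mathematical Logic} 42(1), 2003.

\bibitem{pmd} A.~M. Pitts, J.~Matthiesen and J.~Derikx. A dependent type theory
with abstractable names. In \emph{LSFA 2014}, ENTCS 312, 2015.

\bibitem{ss} U.~Sch\"opp and I.~Stark. A dependent type theory with names and
binding. In \emph{CSL}, LNCS 3210, 2004.

\bibitem{ucb} C.~Urban, J.~Cheney and S.~Berghofer. Mechanizing the metatheory
of LF. \emph{ACM Transactions on Computational Logic} 12(2), 2011.

\bibitem{vnd} A.~Van Muylder, A.~Nuyts and D.~Devriese. Nominal type theory by
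nullary internal parametricity. In \emph{TYPES 2025}, LIPIcs 384, 2026.

\bibitem{clf} K.~Watkins, I.~Cervesato, F.~Pfenning and D.~Walker. A concurrent
logical framework I: Judgments and properties. Technical Report CMU-CS-02-101,
Carnegie Mellon University, 2002.

\end{thebibliography}

\end{document}
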